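\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Micro-chaos in a driven harmonic oscillator\\ coupled to many Ising dimers in random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driven damped oscillator coupled to $N$ Ising spins, grouped into hysteretic dimers with quenched random fields, becomes an oscillator with a Preisach force in the thermodynamic limit. For loops of equal width, Zech, Otto and Radons observed numerically that its Lyapunov exponent need not approach that of the limit. They suggested that such a discrepancy persists for complex hysteresis. We prove the discrepancy for general distributions of loops and identify the true limit. Over finite times, the tangent dynamics converges to a Hill equation that lacks the memory term of the linearized Preisach system. Near a stable cycle whose swings exceed the loop widths, the infinite-time exponents converge in probability to the Floquet exponents of this equation, provided that it is stable, or unstable and subject to a sector condition. In the second case the finite system is chaotic on an attractor of diameter $O(\ln N/N)$, and its exponent stays bounded away from zero. For weak coupling near resonance this happens when the fraction $\eta$ of the dissipation that is due to hysteresis exceeds $1/2$. The Kaplan--Yorke dimension then tends to $2\eta$, whereas it is zero in the thermodynamic limit.
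\end{abstract}

\maketitle

\section{Introduction}

Hysteresis in magnets and plastic solids is the collective effect of many discrete switching events. One way to model it keeps the individual events, as in the zero-temperature random field Ising model \cite{Sethna}. Another replaces them by a continuum of relays and leads to the Preisach model \cite{Preisach,BS}. For a prescribed input, a large random collection of relays and its continuum limit are related by the law of large numbers. Their relation is less clear when the output acts back on the input, as in a ferroresonant circuit \cite{Lamba} or for an iron mass oscillating in a magnetic field \cite{RZ}.

Zech, Otto and Radons studied this question for a driven oscillator. For independent spins, which have no memory, their simulations showed the finite system approaching its thermodynamic limit \cite{ZOR1}. In Ref.~\cite{ZOR2} they paired the spins into dimers with hysteresis loops of equal width, and obtained a generalized play operator for $N=\infty$. For some couplings, simulations with $N=20\,000$ now gave a Lyapunov exponent of the opposite sign to that of the limit, and the attractor dimensions did not appear to self-average. The authors named the different dimensions of the two tangent spaces as a possible cause. They also suggested that $N\to\infty$ and $N=\infty$ remain different for arbitrary complex hysteresis. To our knowledge, there has been neither a proof of the discrepancy nor a formula for the limit $N\to\infty$.

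In this paper we give both, allowing any distribution of bounded loop widths. The mechanism is that an infinitesimal shift of a turning point leaves the set of flipped dimers unchanged, whereas in the Preisach model it changes the stored magnetization. One term of the variational equation is therefore missing for every finite $N$. Theorem~\ref{th:finite} proves this over finite times, also along chaotic trajectories. Theorem~\ref{th:main}, the main result, determines the infinite-time exponents near stable cycles. Theorem~\ref{th:res} evaluates them at resonance and yields a regime not reported in Ref.~\cite{ZOR2}: the thermodynamic limit is periodic and stable, while large finite systems are chaotic with probability tending to one.

Small chaotic attractors caused by quantized feedback are known in control theory \cite{Delchamps}, where Haller and St\'ep\'an called the effect micro-chaos \cite{HS}. Different microscopic and macroscopic exponents are also known for globally coupled maps \cite{SK,Cencini}, with recent rigorous results in Ref.~\cite{AT}. There the individual units are already chaotic, while ours are passive switches. The main difficulty in our setting is that a nearly grazing spin flip contributes an arbitrarily large factor to the tangent map. To control such flips we combine two established ideas: the counting of itineraries under variation of a parameter, as for piecewise contractions \cite{NPR,GP}, and the growth estimates for unstable curves used in billiards \cite{CM}.

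Section~\ref{sec:model} defines the model. Section~\ref{sec:method} introduces the two variational equations and the estimates that connect them to the finite system. Section~\ref{sec:results} contains the theorems and their proofs, and Sec.~\ref{sec:con} concludes. Three lemmas are proved in the Appendix.

\section{Model}\label{sec:model}

\subsection{Oscillator and spin dimers}

We use the equation of motion of Ref.~\cite{ZOR2},
\begin{equation}\label{eq:eom}
\ddot q+2\zeta\dot q+q=\cos\Omega t+CM[q](t),\qquad \zeta,\Omega,C>0,
\end{equation}
and write $x=(q,\dot q)$. The magnetization $M$ is produced by $n=N/2$ independent dimers at zero temperature. A dimer with coupling $J$ and local fields satisfying $0\le b_1-b_2<2J$ is a relay \cite{ZOR2}. It flips up when $q$ reaches $\alpha=J-b_1$, and down when $q$ reaches $\beta=-J-b_2$. Its loop has center $s=(\alpha+\beta)/2$ and width $p=\alpha-\beta\le2J$.

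The pairs $(s_k,p_k)$, $k=1,\dots,n$, are independent and identically distributed. The law of $p$ is arbitrary on an interval $(0,p_{\max}]$, and $\langle\cdot\rangle_p$ denotes the average over it. Given $p$, the center has a density $\rho_p$, with $\rho_p$ and $|\rho_p'|$ bounded uniformly in $p$. The model of Ref.~\cite{ZOR2} is the case of constant $p$ and Gaussian $\rho_p$.

Let $\mu$ be the law of $(\alpha,\beta)$ and $\mu_n$ its empirical version. If $\mathcal U[q](t)$ is the set of threshold pairs that are up at time $t$, then
\begin{equation}
M_N=2\mu_n(\mathcal U)-1,\qquad M_\infty=2\mu(\mathcal U)-1
\end{equation}
are the magnetizations of the finite system and of the thermodynamic limit. The latter is a Preisach operator. It is Lipschitz continuous in the maximum norm, so Eq.~\eqref{eq:eom} is well posed \cite{BS}.

\subsection{Reference solutions}

A solution is on an \emph{outer branch} if it is rising with $\mathcal U=\{\alpha\le q\}$ or falling with $\mathcal U=\{\beta<q\}$. This is the case after every monotone swing longer than $p_{\max}$. As in Ref.~\cite{ZOR2}, we start all solutions on an outer branch, so that $x(t_0)$ fixes the initial spins.

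A solution $Q$ of the limit system is \emph{regular} on $[t_0,t_{\rm e}]$ if $\dot Q$ vanishes only at finitely many interior times $\tau_0<\tau_1<\cdots$, and $\ddot Q(\tau_j)\ne0$. We write $X=(Q,\dot Q)$ and $M_Q=M_\infty[Q]$. A nearby solution has turning values $q_j^*$ close to $Q(\tau_j)$. At a maximum we put $\theta_k=\alpha_k$, and at a minimum $\theta_k=\beta_k$. The \emph{label} of a turning point is the set of dimers whose threshold has been reached: $\{k:\alpha_k\le q_j^*\}$ at a maximum and $\{k:\beta_k\ge q_j^*\}$ at a minimum. A solution \emph{grazes} if some $q_j^*$ equals some $\theta_k$. Formulas are written for maxima, and minima are their mirror images.

A \emph{regular cycle} is a periodic solution with such nondegenerate turning points and with $|Q(\tau_{j+1})-Q(\tau_j)|>p_{\max}$ for all $j$. Its period $T$ is a multiple of $2\pi/\Omega$, and $\tau_{j+L}=\tau_j+T$. We choose section times $t_j\in(\tau_{j-1},\tau_j)$ with $t_{j+L}=t_j+T$ and $|Q(t_j)-Q(\tau_{j-1})|>p_{\max}$. At these times all nearby solutions are on an outer branch. \emph{Step} $j$, from $t_j$ to $t_{j+1}$, therefore defines a planar map $x_{j+1}=f_j(x_j)$ with $f_{j+L}=f_j$. We put $f^{(j)}=f_{j-1}\circ\cdots\circ f_0$.

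\section{Method}\label{sec:method}

\subsection{Piecewise-smooth system}

Let $\xi$ be an infinitesimal perturbation of $q$. The saltation matrix of a flip at time $t^*$ leaves $\xi$ unchanged and adds $2C\xi/(n|\dot q(t^*)|)$ to $\dot\xi$ \cite{ZOR2,Bernardo}. Hence
\begin{equation}\label{eq:varN}
\ddot\xi+2\zeta\dot\xi+\xi=C\kappa_N(t)\,\xi,\qquad
\kappa_N=\frac{\dot M_N}{\dot q}=\sum_{t^*}\frac{2\,\delta(t-t^*)}{n|\dot q(t^*)|}\ \ge0 .
\end{equation}
We compare this with the equation
\begin{equation}\label{eq:hill}
\ddot\xi+2\zeta\dot\xi+\xi=C\kappa(t)\,\xi,\qquad \kappa=\dot M_Q/\dot Q ,
\end{equation}
whose coefficient $\kappa$ is the bounded differential susceptibility along $Q$. Its propagator is $H(t,t')$. For a cycle, Eq.~\eqref{eq:hill} is a Hill equation. We then put $H_j=H(t_{j+1},t_j)$ and denote its largest Floquet exponent by $\lambda^*$.

Each $f_j$ is locally Lipschitz and piecewise smooth away from grazing, with Jacobian determinant $e^{-2\zeta(t_{j+1}-t_j)}$. A flip exactly at a section time only produces a kink, and our estimates hold for both one-sided derivatives. The points that graze in one step lie on finitely many curves. Indeed, if the grazed dimer is frozen, the turning value is unchanged up to the threshold and becomes a piecewise smooth function with nonzero gradient. Thus preimages of null sets are null, and almost no solution grazes.

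\textit{Lyapunov exponents}: For a solution that does not graze, $\lambda^N$ is the limit of $t_j^{-1}\ln\|Df^{(j)}\|$. Inequalities for $\lambda^N$ are meant for both the lower and the upper limit. The second exponent is $-2\zeta-\lambda^N$, so the Kaplan--Yorke dimension \cite{KY} in the section is
\begin{equation}\label{eq:KY}
D_{\rm KY}^N=1+\frac{\lambda^N}{\lambda^N+2\zeta}\quad\text{if }\lambda^N\ge0,
\end{equation}
and zero otherwise.

\subsection{Memory term in the thermodynamic limit}

Consider a step of a regular cycle, and let $\hat q(t)$ be the running maximum of $q$ since $t_j$. Then $\mathcal U=\{\alpha\le\hat q,\ \beta<q\}$. With $F_p(w)=2\int_{-\infty}^w\rho_p-1$, this gives
\begin{equation}\label{eq:play}
M_\infty=\langle F_p(w_p)\rangle_p,\qquad w_p=\min\{\hat q-p/2,\ q+p/2\}.
\end{equation}
After the turning point, loops with $p>|Q(t)-Q(\tau_j)|$ still store the maximum. The linearization is therefore
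\begin{equation}\label{eq:mem}
\ddot\xi+2\zeta\dot\xi+\xi=C\kappa(t)\,\xi(t)+C\nu(t)\,\xi(\tau_j),
\end{equation}
where $\nu=0$ for $t<\tau_j$ and
\begin{equation}
\nu(t)=\bigl\langle F_p'(Q(\tau_j)-p/2)\,\mathbf 1\{p>|Q(t)-Q(\tau_j)|\}\bigr\rangle_p\qquad\text{for }t>\tau_j .
\end{equation}
For constant $p$ this is the variational equation derived in Ref.~\cite{ZOR2}. Let $B_j$ be its propagator over step $j$. The largest Lyapunov exponent of the cycle in the thermodynamic limit is $\lambda^\infty=T^{-1}\ln\operatorname{spr}(B_{L-1}\cdots B_0)$, where spr is the spectral radius. Equations \eqref{eq:hill} and \eqref{eq:mem} differ only by the memory term.

\subsection{Coarse and fine perturbations}

We use the small quantities
\begin{equation}
r=\frac{\ln n}{n},\qquad h=r^{1/6},\qquad \delta=rh=r^{7/6},\qquad \delta_c=r^{31/30},\qquad \delta_g=r^{41/40},
\end{equation}
so that $\delta\ll\delta_c\ll\delta_g\ll1/n$. Throughout, $n$ is large. The constants $K$, and those in $O(\cdot)$, do not depend on $n$ or on the realization. The \emph{window} around a turning point is $|t-\tau_j|\le h$.

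A realization is \emph{typical} if it has the following two properties.
\begin{itemize}
\item[(T1)] Every axis-parallel rectangle $A$, bounded or not, satisfies $|\mu_n(A)-\mu(A)|\le K(\sqrt{r\mu(A)}+r)$.
\item[(T2)] No interval of length $\delta_g$ contains more than $41$ of the $\alpha_k$, or more than $41$ of the $\beta_k$.
\end{itemize}
These hold with probability tending to one (see the Appendix), and we consider only typical realizations. By (T1), an interval of length $d$ contains $O(n(d+r))$ thresholds. Two typical realizations are \emph{neighbors} if they differ at most in the center $s_k$ of one dimer. The symbol $\Delta$ denotes the difference between two solutions, which may belong to neighbors.

\begin{lemma}\label{lem:coarse}
Let $Q$ be regular, and let $\varepsilon$ be small.

(a) A solution that starts at distance $d\le\varepsilon$ from $X(t_0)$ satisfies $|M_N-M_Q|+|x-X|+|\ddot q-\ddot Q|\le K(d+\sqrt r)$. In particular it has exactly one turning point near each $\tau_j$, and no others.

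(b) Two such solutions satisfy $|\Delta x(t)|+|\Delta M_N(t)|\le K(|\Delta x(t_0)|+r)$.

(c) For a step of a regular cycle and any $\gamma>0$, the radius $\varepsilon$ can be chosen so that
$|\Delta x_{j+1}-B_j\Delta x_j|\le\gamma|\Delta x_j|+K_\gamma r$.
\end{lemma}

\begin{lemma}\label{lem:sus}
Let a solution start within $O(\sqrt r)$ of $X(t_0)$. On every interval $I$ that avoids the windows, $\int_I(\kappa_N-\kappa)\,\dd t=O(h)$, and the propagators of Eqs.~\eqref{eq:varN} and \eqref{eq:hill} differ by $O(h)$. The same holds across the window at $\tau_j$ if $|q_j^*-\theta_k|\ge\delta/2$ for all $k$.
\end{lemma}

\begin{lemma}\label{lem:fine}
Let two solutions start within $O(\sqrt r)$ of $X(t_0)$, with $\Delta x(t_0)=O(r)$ and $\Delta s_k=O(r)$. Let $\xi$ solve Eq.~\eqref{eq:hill} with initial value $\Delta x(t_0)$. If their labels agree at all turning points before $\tau_j$, then $\Delta q_j^*=\xi(\tau_j)+O(\delta)$. If all labels agree, then $\Delta x(t_{\rm e})=H(t_{\rm e},t_0)\Delta x(t_0)+O(\delta)$.
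\end{lemma}

Thus perturbations much larger than $r$ follow Eq.~\eqref{eq:mem}, while small perturbations that preserve the labels follow Eq.~\eqref{eq:hill}.

\textit{Trapping}: Let $Q$ be a regular cycle with $\lambda^\infty<0$. There are $L$-periodic norms in which $\|B_j\|\le1-2\gamma_0$ for some $\gamma_0>0$. In these norms Lemma~\ref{lem:coarse} gives
\begin{equation}\label{eq:trap}
|\Delta x_{j+1}|\le(1-\gamma_0)|\Delta x_j|+Kr,\qquad |f_j(X(t_j))-X(t_{j+1})|\le K\sqrt r .
\end{equation}
So the discs of a fixed small radius $\varepsilon$ around the points $X(t_j)$ are mapped into one another. We call the first of them $V$. After $O(\ln n)$ steps, any two solutions from $V$ stay within $O(r)$ of each other. This applies also to a solution and its own shift by a multiple of $T$.

Take $L$ consecutive late points of the solution that starts at $X(t_0)$, and surround them by discs $D_j=D_{j+L}$ of radius $K'r$. For large $K'$, Eq.~\eqref{eq:trap} gives $f_j(D_j)\subset D_{j+1}$, and every solution from $V$ enters these discs. They lie within $O(\sqrt r)$ of $X(t_j)$. The discs of neighboring realizations lie within $O(r)$ of each other.

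\subsection{Nearly grazing flips}

We keep the stable cycle of the last paragraph. A step is \emph{critical} for a solution if $|q_j^*-\theta_k|\le\delta_g$ for some $k$. Critical steps cannot be excluded altogether, but they are rare along every solution. The events used below are projections of Borel sets, and hence measurable.

\begin{lemma}\label{lem:rare}
Let $\lambda^*\ne0$ and fix $m$. With probability tending to one, no solution in the discs $D_j$ has more than $g_m=2L(\sqrt{2m}+1)$ critical steps among $m$ consecutive steps.
\end{lemma}

\begin{proof}
Suppose that a solution has a set $\mathcal J$ of more than $g_m$ critical steps among $j_0,\dots,j_0+m-1$. We may take $0\le j_0<L$. Assign to each of them a dimer whose threshold is within $\delta_g$, and let $\mathcal J_k$ be the steps assigned to dimer $k$. Let $E\subset\mathbb R^{\mathcal J}$ consist of the sequences $(\xi(\tau_j))_{j\in\mathcal J}$, where $\xi$ solves Eq.~\eqref{eq:hill}. Then $\dim E\le2$. We claim that the indicator $\mathbf 1_{\mathcal J_k}$ lies outside $E$ for some $k$.

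If three or more dimers occur, this follows from linear independence. Otherwise some $\mathcal J_k$ contains more than $\sqrt{2m}+1$ steps from one residue class modulo $L$. These form more than $m$ pairs, so two pairs have the same difference. If $\mathbf 1_{\mathcal J_k}\in E$, there are a vector $v$ and a linear form $\ell$ with
\[
\ell\mathcal M^iv=1\qquad\text{for } i=i_1,\ i_1+d,\ i_2,\ i_2+d ,
\]
where $i_1<i_2$, $d>0$, and $\mathcal M$ is a monodromy matrix of Eq.~\eqref{eq:hill}. If $\ell\mathcal M^{i_1}$ and $\ell\mathcal M^{i_2}$ are independent, then $\mathcal M^dv=v$. If they are dependent, they are equal. In both cases a power of $\mathcal M$ has the eigenvalue $1$. This is impossible, since $\lambda^*\ne0$ and $\det\mathcal M<1$. The claim follows.

Now fix $k$ and the whole realization except $s_k$. As $s_k$ varies, the discs move by $O(r)$. Each $q_j^*$ is therefore confined to a fixed interval of length $O(r)$, which contains $O(\ln n)$ other thresholds. Consider the values of $s_k$ for which a solution as above exists with $\mathbf 1_{\mathcal J_k}\notin E$. Sort them by $j_0$, $\mathcal J$, the assignment of dimers and the labels. This gives at most $(K\ln n)^{2m}$ classes.

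Within a class $\Delta s_k=O(r)$, so Lemma~\ref{lem:fine} applies. For two members, the vector $(\Delta q_j^*)_{j\in\mathcal J}$ is within $O(\delta)$ of $E$, and within $O(\delta_g)$ of $\Delta s_k\mathbf 1_{\mathcal J_k}$. There are only finitely many choices of $j_0$, $\mathcal J$ and $\mathcal J_k$, so $|\Delta s_k|\le K\delta_g$. Since $s_k$ has a bounded density, summing over classes and over $k$ bounds the probability by $Kn(K\ln n)^{2m}\delta_g\to0$.
\end{proof}

\begin{lemma}\label{lem:tree}
Consider a family of solutions over a common range of steps, for neighboring realizations in which one fixed $s_k$ varies by at most $\delta_c$. Suppose that each member has at most $g$ critical steps. Suppose also that members with equal labels before a step have turning values within $\delta_g/2$ of each other in that step. Then the family has at most $84^g$ label sequences.
\end{lemma}

\begin{proof}
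Arrange the sequences in a tree. At a branching node some dimer is reached by one member and not by another. Its threshold is then within $\delta_g/2+\delta_c<\delta_g$ of the turning value of every member at that node. So the step is critical for all of them, and each path meets at most $g$ branching nodes. By (T2), the dimers other than $k$ allow at most $42$ continuations at a node. Dimer $k$ at most doubles this number.
\end{proof}

We write $\mathcal B_m=84^{g_m}$, and note that $\ln\mathcal B_m=O(\sqrt m)$.

\section{Results}\label{sec:results}

\subsection{Tangent dynamics over finite times}

\begin{theorem}\label{th:finite}
Let $Q$ be regular on $[t_0,t_{\rm e}]$, and start the finite system at $X(t_0)$. With probability tending to one, it stays within $O(\sqrt{\ln N/N})$ of $X$, and its tangent map equals $H(t_{\rm e},t_0)+O((\ln N/N)^{1/6})$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:coarse} and \ref{lem:sus}, it suffices to show that $|q_j^*-\theta_k|>\delta$ for all $j$ and $k$, with probability tending to one. Fix $j$, $k$ and everything except $s_k$. By Lemma~\ref{lem:coarse}(b), each turning value varies by $O(r)$ with $s_k$. So at most $(K\ln n)^j$ label sequences precede $\tau_j$. Suppose that two values of $s_k$ have the same sequence and both satisfy $|q_j^*-\theta_k|\le\delta$. They differ by $O(r)$, so Lemma~\ref{lem:fine} gives $\Delta q_j^*=O(\delta)$, and hence $\Delta s_k=O(\delta)$. Summing over $k$ gives a probability $O(n\delta\ln^jn)\to0$.
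\end{proof}

No periodicity is assumed here. In the model of Ref.~\cite{ZOR2}, the limiting tangent dynamics is obtained by deleting the entry $W^0_{24}$ from the Jacobian given there for motion inside the play.

\subsection{Lyapunov exponents and attractors}

For $\lambda^*>0$ we need to know that large saltation matrices cannot turn an expanding vector into a contracting one. Let $U_j=H(\tau_{j+1},\tau_j)$. We say that the \emph{sector condition} holds if there are slopes $c_j=c_{j+L}$ such that $U_j$ maps every nonzero vector of
\begin{equation}
S_j=\{(\xi,\dot\xi):\ \xi(\dot\xi-c_j\xi)\ge0\}
\end{equation}
into the interior of $S_{j+1}$. This condition concerns only the Hill equation. The attractor of the finite system is $\mathcal X=\bigcap_i\overline{f^{(iL)}(D_0)}$.

\begin{theorem}\label{th:main}
Let $Q$ be a regular cycle with $\lambda^\infty<0$. There is a neighborhood $V$ of $X(t_0)$, independent of $N$, such that for every $\gamma>0$ the following holds with probability tending to one.

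(i) Every solution from $V$ eventually stays within $O(\sqrt{\ln N/N})$ of $X$, and its magnetization stays within that distance of $M_Q$. The attractor has diameter $O(\ln N/N)$.

(ii) If $\lambda^*<0$, every solution from $V$ converges to one of finitely many stable periodic orbits. Every solution that does not graze has $|\lambda^N-\lambda^*|\le\gamma$.

(iii) If $\lambda^*>0$ and the sector condition holds, every solution from $V$ that does not graze has $\lambda^N\ge\lambda^*-\gamma$. For Lebesgue almost every initial point in $V$,
\begin{equation}
|\lambda^N-\lambda^*|\le\gamma .
\end{equation}
The number of label sequences up to time $t$ grows at an exponential rate of at least $\lambda^*-\gamma$, and the attractor contains a curve.
\end{theorem}

Part (i) follows from Eq.~\eqref{eq:trap} and Lemma~\ref{lem:coarse}(a). For the other parts it suffices to consider solutions that start in $D_0$.

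\begin{proof}[Proof of (ii)]
Choose periodic norms in which $\|H_j\|\le\vartheta<1$. Applying Lemma~\ref{lem:fine} step by step, two solutions with $\Delta s_k=O(r)$ and equal labels before step $j$ satisfy
\begin{equation}\label{eq:contr}
|\Delta x_j|+|\Delta q_j^*|\le K(\vartheta^j|\Delta x_0|+\delta).
\end{equation}
Choose $j_1=O(\ln n)$ with $\vartheta^{j_1}\le\delta$. Fix $m\ge L$ so large that $\mathcal B_m^{\,j_1/m+2}\le Kn^{1/100}$, and keep only the realizations that satisfy Lemma~\ref{lem:rare}.

We first show that, with probability tending to one,
\begin{equation}\label{eq:gap}
|q_j^*-\theta_k|>\delta\qquad\text{for all } x_0\in D_0,\ \text{all } k,\ \text{and all } j\ge j_1 .
\end{equation}
By invariance of the discs it suffices to treat $j_1\le j<j_1+L$. Fix $j$, $k$ and everything except $s_k$. The pairs $(x_0,s_k)$ that violate the inequality lie in a three-dimensional box of size $O(r)$. Cover it by $O((r/\delta_c)^3)=O(r^{-1/10})$ cells of diameter $\delta_c$. By Eq.~\eqref{eq:contr} and Lemma~\ref{lem:tree}, each cell gives at most $Kn^{1/100}$ label sequences before step $j$. For one sequence, Eq.~\eqref{eq:contr} confines $q_j^*$, and hence $s_k$, to an interval of length $O(\delta)$. The total probability is $O(n\,r^{-1/10}n^{1/100}\delta)\to0$.

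By Lemma~\ref{lem:sus}, $Df_j=H_j+O(h)$ and $\nabla q_j^*=O(1)$ as long as $q_j^*$ is at least $\delta/2$ away from all thresholds. By Eq.~\eqref{eq:gap}, this covers a disc of radius $c\delta$ around every late point of a solution, for a small constant $c$. Each such disc is contracted into the next one. A bounded sequence returns arbitrarily close to an earlier point after a multiple of $L$ steps. So some iterate maps one of these discs into itself, and the solution converges to a stable periodic orbit. Distinct limit orbits are at least $c\delta/2$ apart, so there are finitely many.

Finally, the exponent of a product of matrices $H_j+O(h)$ tends to $\lambda^*$ as $h\to0$. The upper bound follows from an adapted norm. The lower bound follows from the determinant if the two Floquet multipliers have equal modulus, and from an invariant cone otherwise.
\end{proof}

\begin{proof}[Proof of (iii)]
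\textit{Expansion}: Let $S_j^+$ be the half of $S_j$ spanned by $(1,c_j)$ and $e=(0,1)$. In these bases $U_j$ or $-U_j$ has positive entries. The Perron--Frobenius theorem gives $L$-periodic linear forms $\tilde u_j$, positive on $S_j^+\setminus\{0\}$, with
\[
\tilde u_{j+1}U_j=\pm\Lambda\tilde u_j,\qquad \Lambda=e^{\lambda^*T/L}>1 .
\]
Choose a closed double sector $S_j'$ strictly between $U_{j-1}S_{j-1}$ and $S_j$. Call a vector $v$ at time $t_j$ \emph{unstable} if $w=H(\tau_j,t_j)v\in S_j'$, and put $u_j(v)=\tilde u_j(w)$. On unstable vectors, $|u_j(v)|$ is comparable to $|v|$.

Let $v$ be unstable with $u_j(v)>0$. By Lemma~\ref{lem:sus} the perturbation enters the window as $w+O(h|w|)$. In particular $\xi>0$ and $|\dot\xi|\le K\xi$ there. Let $\xi_0$ be the solution of the uncoupled equation with the same data, and let $G$ be its impulse response. Within the window,
\[
\xi(t)=\xi_0(t)+C\int_{\tau_j-h}^tG(t-t')\,\xi(t')\,\kappa_N(t')\,\dd t' .
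\]
Here $\xi_0>0$, $G\ge0$ and $(G,\dot G)=e+O(h)$. Since $\kappa_N\ge0$, we get $\xi\ge\xi_0>0$, however large $\kappa_N$ is. The perturbation leaves the window as
\[
w+O(h|w|)+\Sigma\,(e+O(h))=w'+O(h|w'|),\qquad w'=w+\Sigma e,\quad \Sigma\ge0 .
\]
Now $w'\in S_j^+$ and $\tilde u_j(w')\ge\tilde u_j(w)$. Applying Lemma~\ref{lem:sus} to the rest of the step, we find that $Df_jv$ is unstable and
\begin{equation}\label{eq:exp}
|u_{j+1}(Df_jv)|\ge(\Lambda-O(h))\,|u_j(v)| .
\end{equation}
This proves the lower bound on $\lambda^N$.

\textit{Unstable curves}: Consider a curve with unstable tangents, along which $u_j$ increases. Measure its length by the increment of $u_j$, which is comparable to its diameter. The turning value $q_j^*$ is continuous along the curve. Away from grazing, its derivative is the value of $\xi$ at the turning time, which we have just shown to be positive. Freezing a grazed dimer shows that $q_j^*$ cannot stay at a threshold on an interval. So $q_j^*$ is strictly increasing. Each label therefore occupies an interval of the curve, and the image of this interval is again an unstable curve.

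Let $W\subset D_0$ be a segment with unstable direction $v$. Let $\mathcal N_j$ be the number of label sequences of length $j$ on $W$. Then $f^{(j)}(W)$ consists of $\mathcal N_j$ unstable curves, apart from endpoints, with total length
\[
\mathcal L_j=\int_W|u_j(Df^{(j)}v)| .
\]
Fix a large multiple $m$ of $L$ with $4\mathcal B_m\le\Lambda^m$, and assume the conclusion of Lemma~\ref{lem:rare}. Cut the curves into at most $\mathcal N_j+\mathcal L_j/\delta_c$ pieces of length at most $\delta_c$. By Lemma~\ref{lem:fine}, points of one piece with equal labels stay within $O(\delta_c)\ll\delta_g$ of each other for $m$ steps. So Lemma~\ref{lem:tree} applies to each piece. Applying Lemma~\ref{lem:fine} also to the ends of each resulting curve, and using Eq.~\eqref{eq:exp}, we obtain
\begin{equation}\label{eq:growth}
\mathcal N_{j+m}\le\mathcal B_m\Bigl(\mathcal N_j+\frac{\mathcal L_j}{\delta_c}\Bigr),\qquad
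\tfrac12\Lambda^m\mathcal L_j\le\mathcal L_{j+m}\le\Lambda^m\mathcal L_j+K\delta\,\mathcal N_{j+m}.
\end{equation}

\textit{Upper bound}: Put $Z_j=\mathcal N_j+\mathcal L_j/\delta_c$. Since $\delta\ll\delta_c$, Eq.~\eqref{eq:growth} gives
\[
Z_{j+m}\le(2\mathcal B_m+\Lambda^m)Z_j\le2\Lambda^mZ_j .
\]
By Eq.~\eqref{eq:exp}, $\mathcal L_j$ increases with $j$. Its growth rate per unit time is therefore at most $\lambda^*+L\ln2/(mT)$, which is less than $\lambda^*+\gamma$ for large $m$. By Markov's inequality and the Borel--Cantelli lemma, $|Df^{(j)}v|$ grows at a rate of at most $\lambda^*+\gamma$ at almost every point of $W$. Apply Fubini's theorem for two independent unstable directions $v$. This gives $\lambda^N\le\lambda^*+\gamma$ almost everywhere in $D_0$, and hence almost everywhere in $V$.

\textit{Labels and attractor}: Each curve has length $O(r)$, so $\mathcal N_j\ge\mathcal L_j/(Kr)$. With Eq.~\eqref{eq:exp}, this gives the growth of the number of label sequences. Equation~\eqref{eq:growth} also gives
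\[
\frac{\mathcal N_{j+m}}{\mathcal L_{j+m}}\le\frac12\Bigl(\frac{\mathcal N_j}{\mathcal L_j}+\frac1{\delta_c}\Bigr).
\]
So for all large multiples $j$ of $m$, the set $f^{(j)}(D_0)$ contains an unstable curve of length at least $\delta_c/2$. These curves are uniformly Lipschitz graphs over $u_0$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a nontrivial curve in $\mathcal X$.
\end{proof}

\subsection{Chaos at resonance}

We now show that the chaotic case occurs. Assume that every $\rho_p$ is even and positive. Put $q=y/\epsilon$, $\zeta=\epsilon z$ and $\Omega^2=1-\epsilon\sigma$. Let $\mu$ now be the law of the thresholds in the variable $y$, kept fixed as $\epsilon\to0$. Equation~\eqref{eq:eom} becomes
\begin{equation}\label{eq:weak}
\ddot y+\Omega^2y=\epsilon\bigl(\cos\Omega t-2z\dot y-\sigma y+CM[y]\bigr).
\end{equation}
For a symmetric oscillation of amplitude $a>p_{\max}/2$, the area of the hysteresis loop and its logarithmic slope are
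\begin{equation}
\mathcal A(a)=2\langle p\,F_p(a-p/2)\rangle_p,\qquad \chi=a\mathcal A'(a)/\mathcal A(a)>0 .
\end{equation}

\begin{theorem}\label{th:res}
Fix $a>p_{\max}/2$ and $\eta\in(0,1)$, with $\eta\ne1/2$ and $\eta(2-\chi)<1$. For every $\varphi<\pi/2$ sufficiently close to $\pi/2$, there are $C,z>0$ and $\sigma$ such that the following holds for all small $\epsilon$.

The thermodynamic limit has a regular cycle $y=a\cos(\Omega t-\varphi)+o(1)$ with $\lambda^\infty<0$. On it, hysteresis causes the fraction $\eta+o(1)$ of the dissipation. Theorem~\ref{th:main}(ii) applies if $\eta<1/2$, and Theorem~\ref{th:main}(iii) applies if $\eta>1/2$. As $\epsilon\to0$ and then $\varphi\to\pi/2$,
\begin{equation}\label{eq:formula}
\frac{\lambda^*}{\zeta}\to\frac{2\eta-1}{1-\eta},\qquad
\frac{\lambda^\infty}{\zeta}\to\frac{2\eta-1-\eta\min(\chi,2)}{1-\eta}.
\end{equation}
\end{theorem}

\begin{proof}
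We use first-order averaging, which Caughey applied to bilinear hysteresis \cite{Caughey}. Write $y=a\cos\psi$ and $\dot y=-\Omega a\sin\psi$, with $\psi=\Omega t-\varphi$. For fixed $a$, let $m_c=2\langle M_\infty\cos\psi\rangle_\psi$ and $m_s=2\langle M_\infty\sin\psi\rangle_\psi$, where $\langle\cdot\rangle_\psi$ is the average over a period. Since $\oint M_\infty\,\dd y=-\mathcal A$, we have $m_s=\mathcal A/(\pi a)$. By Eq.~\eqref{eq:play}, $m_c$ and $m_s$ are continuously differentiable in $a$.

\textit{The cycle}: Start on an outer branch and integrate over half a period. By the Lipschitz continuity of $M_\infty$, the pair $(a,\varphi)$ changes by $\pi\epsilon\,(\Phi_a,\Phi_\varphi)+o(\epsilon)$, locally uniformly, where
\begin{equation}
2\Phi_a=\sin\varphi-2za-Cm_s,\qquad 2a\Phi_\varphi=\cos\varphi-\sigma a+Cm_c .
\end{equation}
We make the prescribed point a zero of $\Phi$ by choosing
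\begin{equation}\label{eq:par}
Cm_s=\eta\sin\varphi,\qquad 2za=(1-\eta)\sin\varphi,\qquad \sigma a=\cos\varphi+Cm_c .
\end{equation}
In the coordinates $(\dd a,\,a\,\dd\varphi)$, the Jacobian of $\Phi$ at this zero is
\begin{equation}\label{eq:Jinf}
J^\infty=\frac1{2a}\begin{pmatrix}(2\eta-1-\eta\chi)\sin\varphi&\cos\varphi\\ \ast&-\sin\varphi\end{pmatrix}.
\end{equation}
Here and below, $\ast$ denotes an entry that stays bounded as $\varphi\to\pi/2$. Near $\varphi=\pi/2$, both eigenvalues of $J^\infty$ have negative real part. The zero is thus nondegenerate, and by Brouwer degree the half-period map has a fixed point nearby for small $\epsilon$. Since $\rho_p$ is even, the fixed point extends to a solution with $y(t+\pi/\Omega)=-y(t)$. It is $C^2$-close to the sinusoid, so it is a regular cycle with $L=2$. To leading order, the hysteretic and viscous losses per period are proportional to $C\mathcal A$ and $2\pi za^2$. By Eq.~\eqref{eq:par}, their ratio is $\eta:(1-\eta)$.

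\textit{The two linearizations}: As $\epsilon\to0$, the bounded coefficients $\kappa$ and $\nu$, taken in the variable $y$, converge in $L^1$ to those of the sinusoid. Write $\xi=\xi_c\cos\psi+\xi_s\sin\psi$ and $\dot\xi=\Omega(-\xi_c\sin\psi+\xi_s\cos\psi)$. Over half a period, the Hill equation multiplies $(\xi_c,\xi_s)$ by $I+\pi\epsilon J^*+o(\epsilon)$, where
\[
J^*=\begin{pmatrix}-z-C\langle\kappa\sin\psi\cos\psi\rangle_\psi&\sigma/2-C\langle\kappa\sin^2\psi\rangle_\psi\\ -\sigma/2+C\langle\kappa\cos^2\psi\rangle_\psi&-z+C\langle\kappa\sin\psi\cos\psi\rangle_\psi\end{pmatrix}.
\]
Since $\dd M_\infty/\dd\psi=-\kappa a\sin\psi$, integration by parts gives $\langle\kappa\sin\psi\cos\psi\rangle_\psi=-m_s/(2a)$ and $\langle\kappa\sin^2\psi\rangle_\psi=m_c/(2a)$. Hence
\begin{equation}\label{eq:Jstar}
J^*=\frac1{2a}\begin{pmatrix}(2\eta-1)\sin\varphi&\cos\varphi\\ \ast&-\sin\varphi\end{pmatrix}.
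\end{equation}
The memory term in Eq.~\eqref{eq:mem} involves only $\xi_c$, so it changes only the first column. To the upper left entry it adds
\[
-\frac C\pi\int_0^\pi\nu\sin\psi\,\dd\psi=-\frac{C}{\pi a}\langle p\,F_p'(a-p/2)\rangle_p=-\frac{\eta\chi\sin\varphi}{2a}.
\]
The resulting matrix has the form \eqref{eq:Jinf}, so $\lambda^\infty<0$. Both matrices become triangular as $\varphi\to\pi/2$, and $z\to(1-\eta)/(2a)$. Reading off their eigenvalues gives Eq.~\eqref{eq:formula}.

\textit{The sector condition}: Let $\eta>1/2$. In the coordinates $(\xi,\dot\xi/\Omega)$ we have $-U_j=I+\pi\epsilon J^*+o(\epsilon)$. This matrix has distinct positive eigenvalues. Its upper right entry is positive because $\cos\varphi>0$. Its expanding eigenvector therefore has a larger slope than its contracting one. Choose $c_j$ between the two slopes. Then $S_j$ contains the expanding direction in its interior and excludes the contracting direction, so it is mapped strictly into itself.
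\end{proof}

All inequalities in this proof are strict and the zero of $\Phi$ is nondegenerate. For each small $\epsilon$, the chaotic case therefore occupies an open set of parameters $(C,\zeta,\Omega)$. Since $\chi>0$, admissible values $\eta>1/2$ exist for every even positive $\rho_p$, every law of the widths and every $a>p_{\max}/2$.

The threshold $\eta=1/2$ has a simple interpretation. In the finite system the loop area is a staircase function of the amplitude. On each flat step the hysteretic friction $C\mathcal A/(\pi a)$ decreases with $a$. It destabilizes the amplitude once it exceeds the viscous friction $2za$. Only the jumps of the staircase restore stability on larger scales.

\subsection{Fractal dimensions and magnetization}

Draw the initial point from any probability density on $V$. In the setting of Theorem~\ref{th:main}(iii), Eq.~\eqref{eq:KY} gives
\begin{equation}
D_{\rm KY}^N\to1+\frac{\lambda^*}{\lambda^*+2\zeta}\qquad\text{in probability.}
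\end{equation}
The box counting dimension of the attractor is at least one, because the attractor contains a curve. In the thermodynamic limit both dimensions are zero, since Eq.~\eqref{eq:trap} then holds with $r=0$ and all solutions from $V$ converge to $Q$. At resonance, Eq.~\eqref{eq:formula} gives
\begin{equation}
\lim_{\varphi\uparrow\pi/2}\ \lim_{\epsilon\to0}\ \lim_{N\to\infty}D_{\rm KY}^N=2\eta\qquad(\eta>1/2),\qquad\text{while}\qquad D_{\rm KY}^\infty=0 .
\end{equation}

For example, take the disorder of Ref.~\cite{ZOR2} in the variable $y$, that is, $p=2$ and standard Gaussian centers, and let $a=2$. Then
\[
\chi=\frac{2\sqrt{2/\pi}\,e^{-1/2}}{\operatorname{erf}(1/\sqrt2)}>1 .
\]
Every $\eta\in(1/2,1)$ is admissible, so the limiting dimension can be any number between one and two.

By Theorem~\ref{th:main}(i), the time-averaged magnetization tends to that of $Q$, with error $O(\sqrt{\ln N/N})$. The magnetization and the Kaplan--Yorke dimension are bounded and converge in probability, so their variances tend to zero. Both are self-averaging in this regime, but only the magnetization converges to its value at $N=\infty$. The discrepancy between the two limits thus does not require a failure of self-averaging.

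\section{Conclusion}\label{sec:con}

We have proved that $N\to\infty$ and $N=\infty$ give different Lyapunov exponents for an oscillator coupled to hysteretic dimers. The discrepancy occurs on open sets of parameters for general symmetric Preisach densities with bounded loop widths, after a rescaling of the thresholds. It includes complex hysteresis, as suggested in Ref.~\cite{ZOR2}. The large-$N$ exponents are those of the variational equation without its memory term. They can be positive although the thermodynamic limit has an exponentially stable cycle, and near resonance they are fixed by the ratio of hysteretic to viscous losses.

Two cases remain open. For $\lambda^*>0$ without the sector condition, nearly grazing flips may reduce the expansion, and our proof does not apply. When the thermodynamic limit is itself chaotic, Theorem~\ref{th:finite} identifies the tangent dynamics over finite times, but we have not exchanged the limits $t\to\infty$ and $N\to\infty$. In particular, we neither prove nor refute the absence of self-averaging reported for such attractors in Ref.~\cite{ZOR2}.

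\appendix*
\section{Proofs of the perturbation estimates}

\textit{Typical realizations}: Cut each axis at the $1/n$-quantiles of the corresponding marginal of $\mu$. By Bernstein's inequality, each of the $O(n^4)$ grid rectangles violates (T1) with probability at most $2n^{-5}$, if $K$ is large. Every rectangle lies between two grid rectangles whose measures differ by at most $4/n$. This proves (T1). The marginal densities are bounded, so (T2) fails with probability at most $2n(Kn\delta_g)^{41}\to0$.

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Relays depend monotonically on their input and initial state. If $|\tilde q-q|\le d$ up to time $t$, then
\begin{equation}\label{eq:sand}
\mathcal U[q-d](t)\subset\mathcal U[\tilde q](t)\subset\mathcal U[q+d](t).
\end{equation}
Suppose that $q$ has a bounded number of turning points. Then $\mathcal U[q]$ is a disjoint union of boundedly many rectangles, and $\mathcal U[q\pm d]$ are its translates by $\pm(d,d)$. The two outer sets in Eq.~\eqref{eq:sand} differ within boundedly many strips of width $2d$.

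With $q=Q$, (T1) gives $|M_N[\tilde q]-M_Q|\le K(d+\sqrt r)$. Gronwall's inequality and Eq.~\eqref{eq:eom} then prove (a). With $q$ one of the two solutions, (T1) gives $|\Delta M_N|\le K(d+r)$, since shifting one dimer adds at most $2/n$. Gronwall's inequality proves (b).

For (c), let $d$ be the maximum of $|\Delta x|$ over the step, and put $\varepsilon_1=\varepsilon+\sqrt r$. Here $\mathcal U=\{\alpha\le\hat q,\beta<q\}$. The difference of two such sets is a signed sum of two rectangles of measure $O(d)$. By (T1),
\[
\Delta M_N=\Delta M_\infty+O(\sqrt{rd}+r),
\]
where $M_\infty$ is evaluated on the same two inputs. The difference of two maxima lies between the values of $\Delta q$ at the two turning times. Hence $\Delta q_j^*=\Delta q(\tau_j)+O(\varepsilon_1d)$.

For each $p$, remove a set of times of length $O(\sqrt{\varepsilon_1})$ around the turning point and around the time at which $Q(\tau_j)-Q(t)=p$. At the remaining times, both solutions and $Q$ are on the same side of their turning points and attain the minimum in Eq.~\eqref{eq:play} with the same term. Since $F_p'$ is bounded and Lipschitz, uniformly in $p$,
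\[
\int_{t_j}^{t_{j+1}}\bigl|\Delta M_\infty-\kappa\,\Delta q-\nu\,\Delta q(\tau_j)\bigr|\,\dd t=O(\sqrt{\varepsilon_1}\,d).
\]
So $\Delta q$ solves Eq.~\eqref{eq:mem} with a forcing of $L^1$ norm $O(\sqrt{\varepsilon_1}\,d+\sqrt{rd}+r)$. Part (c) follows from (b) and $\sqrt{rd}\le\gamma'd+r/\gamma'$, with $\gamma'$ and $\varepsilon$ small.
\end{proof}

The remaining proofs use one elementary fact. If a forcing term in Eq.~\eqref{eq:hill} has a primitive bounded by $E$, it changes $(\xi,\dot\xi)$ by $O(E)$ on bounded time intervals. This follows from variation of constants and one integration by parts.

\begin{proof}[Proof of Lemma~\ref{lem:sus}]
On $I$ we have $|\dot Q|\ge h/K$. By Lemma~\ref{lem:coarse}(a), $\dot q-\dot Q$ and $M_N-M_Q$ are $O(\sqrt r)$. Write
\[
\int_I(\kappa_N-\kappa)\,\dd t=\int_I\Bigl(\frac1{\dot q}-\frac1{\dot Q}\Bigr)\dd M_N+\int_I\frac{\dd(M_N-M_Q)}{\dot Q}.
\]
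The variation of $M_N$ on $I$ is at most $2$, so the first term is $O(\sqrt r/h^2)=O(h)$. Integration by parts gives the same bound for the second term. In particular, the positive measure $\kappa_N$ has bounded mass on $I$. By Gronwall's inequality, a solution of Eq.~\eqref{eq:varN} with unit initial data has bounded $\xi$ and $\dot\xi$. Thus $(\kappa_N-\kappa)\xi$ has a primitive of size $O(h)$, which proves the claim about the propagators.

In a window, $-K\le\ddot q\le-1/K$. A flip at distance $d$ below the maximum therefore occurs with speed at least $\sqrt d/K$. Every dimer that flips in the window has $\alpha_k\le q_j^*$. So, under the last hypothesis, all flips occur at distances $d\in[\delta/2,Kh^2]$. By (T1), $O(n(d+r))$ flips have a distance in $[d,2d]$. Summing over dyadic values of $d$, the mass of $\kappa_N$ in the window is
\[
O\Bigl(\sum_d\frac{d+r}{\sqrt d}\Bigr)=O\bigl(h+r/\sqrt\delta\,\bigr)=O(h).
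\]
Both propagators across the window are then $I+O(h)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fine}]
Denote the solutions by $q$ and $\tilde q$. By Lemma~\ref{lem:coarse}(b), $\Delta x$ and $\Delta M_N$ are $O(r)$. We show that $\Delta M_N-\kappa\,\Delta q$ has a primitive of size $O(\delta)$, up to the end of the first window in which the labels differ. Each window contributes $O(rh)=O(\delta)$.

Let $I$ be an interval outside the windows, with all earlier labels equal. The same dimers are then up in both solutions at the preceding turning point; before the first turning point, both are on the same outer branch. So on $I$ the two magnetizations are the same monotone step function of $q$ and of $\tilde q$, apart from the shifted dimer. Speeds on $I$ are at least $h/K$. Undoing the shift thus changes $\int_I\Delta M_N\,\dd t$ by $O(r/(nh))$. Thresholds within $O(r)$ of the end values of $q$ on $I$ have total weight $O(r)$. They contribute $O(r^2/h)$ to each of the integrals below.

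Every other step of this function is crossed on $I$ by both solutions or by neither. If the crossing times are $t^*$ and $\tilde t^*$, then $\tilde t^*-t^*=O(r/h)$, and the mean value theorem gives
\[
\Delta q(t^*)=\bigl(\dot q(t^*)+O(r/h)\bigr)(\tilde t^*-t^*).
\]
Between the two times, this dimer adds $\pm2/n$ to $\Delta M_N$, with the sign of $\Delta q(t^*)$. Its contribution to the integral is $(2/n)\,[\Delta q(t^*)/|\dot q(t^*)|+O(r^2/h^3)]$. Summing over the dimers,
\[
\int_I\Delta M_N\,\dd t=\int_I\Delta q\,\kappa_N\,\dd t+O(r^2/h^3)=\int_I\Delta q\,\kappa\,\dd t+O(rh).
\]
The last step uses Lemma~\ref{lem:sus}, integration by parts and $r^2/h^3\le rh$.

Hence $\Delta x=(\xi,\dot\xi)+O(\delta)$ on the stated range of times. Finally, $\Delta q_j^*$ lies between two values of $\Delta q$ in the window at $\tau_j$. These differ from $\Delta q(\tau_j)$ by $O(rh)$.
\end{proof}

\end{document}
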